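\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[An elementary proof of geometric-type Sobolev inequalities]
{An elementary proof of the geometric-type Sobolev inequalities
of Cabr\'e and Sanch\'on}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Sobolev, Morrey, and
Trudinger inequalities of Cabr\'e and Sanch\'on, in which the gradient
is weighted by a power of the mean curvature of the level sets. All the
exponents of the original theorem are covered. The original proof quotes
the classical isoperimetric inequality and the inequality of
Michael--Simon and Allard. We obtain both from one application of the
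divergence theorem, by dividing the area measure by a Riesz potential
and exchanging two integrals. No covering lemma, auxiliary equation, or
transport map is needed. The three functional inequalities then follow
by summing a single estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The aim of this note is to prove, by elementary means, the following
inequalities of Cabr\'e and Sanch\'on \cite{CS}. Let
$\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain, and let $v$ be
a smooth function in $\overline\Omega$ which vanishes on
$\partial\Omega$. At points where $\nabla v\neq0$, the level sets of $v$
have mean curvature
$$
H_v=-\frac{1}{n-1}\,\dv\left(\frac{\nabla v}{|\nabla v|}\right).
$$
For $p\geq1$ and $r\in\{0\}\cup[1,\infty)$, set
\begin{equation}\label{defI}
I(v):=\left(\int_{\Omega\cap\{|\nabla v|>0\}}
|H_v|^{pr}|\nabla v|^p\,dx\right)^{1/p},
\end{equation}
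where $|H_v|^0=1$. Then
$$
\|v\|_{L^{p_r^\star}(\Omega)}\leq C\,I(v)
\qquad\text{if }n>p(1+r),\quad\text{where }\
\frac1{p_r^\star}:=\frac1p-\frac{1+r}{n},
$$
and there are companion $L^\infty$ and exponential bounds when
$1+r\leq n\leq p(1+r)$. Thus each power of $H_v$ counts as one more
derivative of $v$.

These inequalities arose in the regularity theory for semi-stable
solutions of $-\Delta u=g(u)$, where stability controls the integral of
$H_u^2|\nabla u|^2$; see \cite{Cabre}. The case $p=2$, $r=1$ is used in
\cite{CS} to prove that extremal solutions in convex domains belong to
$L^{2n/(n-4)}$ when $n\geq5$.

The proof in \cite{CS} takes two theorems as its starting point: the
classical isoperimetric inequality, and the inequality of Michael and
Simon \cite{MS} and Allard \cite{A}, which bounds the area of a closed
hypersurface by its total mean curvature. Most of the difficulty lies in
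the second one. Here we assume neither. We prove the two together, with
non-sharp constants, in less than a page. Apart from the divergence
theorem, the whole paper uses only Sard's theorem, the coarea formula,
Tonelli's theorem, and the inequalities of H\"older and Minkowski.

\section{Main results}\label{section2}

\subsection{Geometric-type Sobolev inequalities}

The following is Theorem~2.1 of \cite{CS}. As in that paper,
$C_0^\infty(\overline\Omega)$ is the space of functions in
$C^\infty(\overline\Omega)$ which vanish on $\partial\Omega$.

\begin{theorem}[Cabr\'e--Sanch\'on \cite{CS}]\label{Thm:Sobolev}
Let $n\geq2$, $p\geq1$, and $r\in\{0\}\cup[1,\infty)$. There are positive
constants $C_1,\dots,C_4$, depending only on $n$, $p$, and $r$, with the
following properties for every smooth bounded domain
$\Omega\subset\R^n$ and every $v\in C_0^\infty(\overline\Omega)$,
$v\not\equiv0$.
\begin{enumerate}
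\item[$(a)$] If $1+r\leq n<p(1+r)$, or if $p=1$ and $n=1+r$, then
$$
\|v\|_{L^\infty(\Omega)}\leq C_1|\Omega|^{\frac{p(1+r)-n}{np}}\,I(v).
$$
\item[$(b)$] If $n>p(1+r)$, then
$$
\|v\|_{L^{p_r^\star}(\Omega)}\leq C_2\,I(v).
$$
\item[$(c)$] If $n=p(1+r)$ and $p>1$, then, with $p'=p/(p-1)$,
$$
\int_\Omega\exp\left\{\left(\frac{|v|}{C_3\,I(v)}\right)^{p'}\right\}dx
\leq C_4|\Omega|.
$$
\end{enumerate}
\end{theorem}

In part $(c)$ the exponent $r$ is determined by $n$ and $p$, and hence so
are $C_3$ and $C_4$. Values for all four constants are listed in
Remark~\ref{Rmk:constants}.

We keep from \cite{CS} the reduction of the theorem to an inequality on
each level set, \eqref{level} below. From that point on, \cite{CS} treats
$(a)$ and $(c)$ through a differential inequality for the distribution
function, and $(b)$ through a separate argument for $p=1$, which is then
applied to a power of $|v|$. Castorina and Sanch\'on \cite{CaS} proved
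related inequalities by Schwarz symmetrization, again relying on
\cite{A,MS}. We instead cut $|v|$ at the heights where its distribution
function is halved, and deduce the three parts from one bound for the
gaps between these heights. For the classical Sobolev embeddings this
form of Maz'ya's truncation method is due to Tartar \cite{Tartar}; see
also Mal\'y and Pick \cite{MP} for a unified treatment by truncation.

\subsection{The isoperimetric inequality behind the theorem}

Let $M\subset\R^n$ be a nonempty compact smooth embedded submanifold of
dimension $d$, $1\leq d\leq n$. It need not be connected, and its
boundary may be empty. We write $\sigma$ for the $d$-dimensional measure
on $M$, $|M|$ for its total mass, $|\partial M|$ for the
$(d-1)$-dimensional measure of the boundary, and $\mathbf H$ for the
trace of the vector-valued second fundamental form. The volume of the
unit ball of $\R^d$ is denoted by $\omega_d$.

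\begin{proposition}\label{Prop:iso}
With $A_d:=5^{1+d/2}\,\omega_d^{-1/d}$, we have
\begin{equation}\label{iso}
|M|^{\frac{d-1}{d}}\leq
A_d\left(|\partial M|+\int_M|\mathbf H|\,d\sigma\right).
\end{equation}
\end{proposition}

We need only two cases. If $d=n$, then $\mathbf H=0$ and \eqref{iso} is
the classical isoperimetric inequality with a non-sharp constant. If $M$
is a closed hypersurface with mean curvature $H$, then
$|\mathbf H|=(n-1)|H|$ and \eqref{iso} is the second inequality quoted in
\cite{CS}.

Up to the value of the constant, \eqref{iso} is due to Allard \cite{A}
and to Michael and Simon \cite{MS}. Their proofs derive a differential
inequality for the area of $M$ in a ball, use it to select a good radius
at each point, and finish with a covering theorem. The streamlined proof
of Cabr\'e and Miraglio \cite{CM} follows this scheme. So does the
extension by Menne and Scharrer \cite{MSch}, which is stated in terms of
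a maximal density function. These are the arguments closest to ours.
Castillon \cite{Castillon} and Brendle and Eichmair \cite{BE} use optimal
transport. Brendle \cite{Brendle} solves an elliptic problem on $M$ and
applies the Alexandrov--Bakelman--Pucci method, obtaining the sharp
constant in codimension at most two. Two recent proofs cover anisotropic
integrands. That of Firester and Tsiamis \cite{FT} relies on the solution
of the vanishing mass conjecture, and that of De Philippis, Gennaioli,
Pigati, and Rindler \cite{DGPR} uses the heat flow.

\begin{remark}[{\it The idea of the proof}\rm]
Let $U$ be the Riesz potential of the measure whose total mass appears in
the right hand side of \eqref{iso}. The divergence theorem shows that
$U(x)$ dominates the area ratio of $M$ in every ball containing $x$.
Hence $U$ is bounded below, and it is large wherever many sheets of $M$
come together. The measure $\sigma/U$ therefore grows no faster than the
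measure of a $d$-plane, whatever the shape of $M$. Integrating $U$
against it gives \eqref{iso}.

The vector field that we use is a smoothed version of the one in the
monotonicity formula \cite[\S17]{Simon}. Dividing a measure by a
potential is a known device in the theory of trace inequalities; see, for
instance, \cite{COV}. To our knowledge, it has not been used before to
prove \eqref{iso}.
\end{remark}

\begin{remark}[{\it Semi-stable solutions}\rm]
The applications in \cite{CS} use Theorem~\ref{Thm:Sobolev} only through
its statement. They are unchanged by the present proof, and we do not
repeat them.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{section3} contains the proof of Proposition~\ref{Prop:iso}.
In Section~\ref{section4} we apply it to the level sets of $|v|$ and
establish Theorem~\ref{Thm:Sobolev}.

\section{The isoperimetric inequality.
Proof of Proposition~\ref{Prop:iso}}\label{section3}

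For a smooth vector field $X$ in $\R^n$, let
$\dv_MX=\sum_{i=1}^d e_i\cdot D_{e_i}X$, where $e_1,\dots,e_d$ is an
orthonormal basis of the tangent space to $M$. The divergence theorem on
$M$ (see \cite[\S7]{Simon}) reads
$$
\int_M\dv_MX\,d\sigma
=\int_{\partial M}X\cdot\eta\,d\sigma_{\partial M}
-\int_M X\cdot\mathbf H\,d\sigma,
$$
where $\eta$ is the outer unit conormal and $\sigma_{\partial M}$ is the
$(d-1)$-dimensional measure on $\partial M$. Regarding $\sigma$ and
$\mu:=\sigma_{\partial M}+|\mathbf H|\,\sigma$ as measures in $\R^n$, we
get
\begin{equation}\label{div}
\int\dv_MX\,d\sigma\leq\int|X|\,d\mu.
\end{equation}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:iso}}]
For $x\in M$, define
$$
U(x):=\int|x-y|^{1-d}\,d\mu(y),
$$
where the kernel is identically $1$ if $d=1$. This function is finite on
$M\setminus\partial M$, because $\mathbf H$ is bounded and
$|x-\cdot|^{1-d}$ is integrable on the $d$-dimensional manifold $M$.

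\smallskip
\textit{Step 1.} Let $c:=5^{1+d/2}/d$. We claim that
\begin{equation}\label{density}
\sigma(B)\leq c\,\rho^d\,U(x)
\quad\text{for every ball $B$ of radius $\rho$ and every $x\in B\cap M$.}
\end{equation}
To see this, write $z=y-x$ and take $X(y)=(|z|^2+\rho^2)^{-d/2}z$. Then
$|X|\leq|z|^{1-d}$. If $z^T$ denotes the component of $z$ tangent to $M$
at $y$, then
$$
\dv_MX=d\,\frac{|z|^2+\rho^2-|z^T|^2}{(|z|^2+\rho^2)^{1+d/2}}
\geq\frac{d\,\rho^2}{(|z|^2+\rho^2)^{1+d/2}}.
$$
The last expression is positive everywhere. It is at least
$1/(c\rho^d)$ for $y\in B$, since $|z|\leq2\rho$ there. Hence
\eqref{density} follows from \eqref{div}.

\smallskip
\textit{Step 2.} Taking $B=B_\rho(x)$ in \eqref{density} and letting
$\rho\to0$, we find that $U\geq\omega_d/c$ on $M\setminus\partial M$.
Thus $0<U<\infty$ holds $\sigma$-a.e., and we may define
$$
d\lambda:=\frac{d\sigma}{U},\qquad
R:=\left(\frac{|M|}{\omega_d}\right)^{1/d}.
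$$
The lower bound for $U$ gives $\lambda(\R^n)\leq cR^d$. Moreover, if $B$
is a ball of radius $\rho$ with $\sigma(B)>0$, then \eqref{density} says
that $1/U\leq c\rho^d/\sigma(B)$ on $B\cap M$, and so
$\lambda(B)\leq c\rho^d$. This is also true if $\sigma(B)=0$. Therefore
$$
\lambda(B_\rho(y))\leq c\,\min\{\rho,R\}^d
\qquad\text{for all }y\in\R^n\text{ and }\rho>0.
$$
If $d\geq2$, it follows that, for every $y\in\R^n$,
$$
\int|x-y|^{1-d}\,d\lambda(x)
=(d-1)\int_0^\infty\frac{\lambda(B_\rho(y))}{\rho^d}\,d\rho
\leq c\,(d-1)\left(R+\frac{R}{d-1}\right)=c\,d\,R.
$$
If $d=1$, the left hand side equals $\lambda(\R^n)$ and the same bound
holds.

\smallskip
\textit{Step 3.} By Tonelli's theorem,
$$
|M|=\int U\,d\lambda
=\int\left(\int|x-y|^{1-d}\,d\lambda(x)\right)d\mu(y)
\leq c\,d\,R\,\mu(\R^n).
$$
Since $c\,d\,R=A_d|M|^{1/d}$, this is \eqref{iso}.
\end{proof}

\section{Geometric-type Sobolev inequalities.
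Proof of Theorem~\ref{Thm:Sobolev}}\label{section4}

We may assume that $I:=I(v)$ is finite, since otherwise there is nothing
to prove. Let
$$
V(t):=|\{x\in\Omega:|v(x)|>t\}|,\qquad
\alpha:=\frac{1+r}{n},\qquad \gamma:=\alpha-\frac1p.
$$
Observe that $\alpha\leq1$ in every case of the theorem.

By Sard's theorem, for a.e.\ $t\in(0,\max|v|)$ both $t$ and $-t$ are
regular values of $v$. As $v=0$ on $\partial\Omega$, the set
$\{|v|\geq t\}$ is then a compact $n$-dimensional submanifold of volume
$V(t)$, bounded by the nonempty closed hypersurface $S_t:=\{|v|=t\}$.
Proposition~\ref{Prop:iso}, applied to these two manifolds, gives
$$
V(t)^{\frac{n-1}{n}}\leq A_n|S_t|
\qquad\text{and}\qquad
|S_t|^{\frac{n-2}{n-1}}\leq A'\int_{S_t}|H_v|\,d\sigma,
$$
where $A':=(n-1)A_{n-1}$. For $r\geq1$, the second inequality and
H\"older's inequality yield
$$
|S_t|^{\frac{n-1-r}{n-1}}\leq (A')^r\int_{S_t}|H_v|^r\,d\sigma,
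$$
and for $r=0$ this is an identity. The exponent on the left is
nonnegative, so we may insert the first inequality. With
$K:=A_n^{(n-1-r)/(n-1)}(A')^r$, we obtain
\begin{equation}\label{level}
V(t)^{1-\alpha}\leq K\int_{S_t}|H_v|^r\,d\sigma
\qquad\text{for a.e. }t\in(0,\max|v|).
\end{equation}

Next we choose the heights. For integers $k\geq0$, let
$$
m_k:=2^{-k}|\Omega|,\qquad
t_k:=\min\{t\geq0:V(t)\leq m_k\},\qquad
D_k:=\{t_k<|v|\leq t_{k+1}\}.
$$
The minimum exists because $V$ is right continuous, and
$0=t_0\leq t_1\leq\dots\leq\max|v|$. The sets $D_k$ are disjoint, and
$|D_k|\leq V(t_k)\leq m_k$. Since $V(t_k)\to0$, they cover $\{v\neq0\}$
up to a null set. In particular, $\|v\|_{L^\infty(\Omega)}\leq\sup_kt_k$.

Set $F:=|H_v|^r|\nabla v|$ where $\nabla v\neq0$, and $F:=0$ elsewhere.
The numbers $a_k:=\|F\|_{L^p(D_k)}$ satisfy $\sum_ka_k^p\leq I^p$. For
$t<t_{k+1}$ we have $V(t)>m_k/2$. Integrating \eqref{level} over
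$(t_k,t_{k+1})$, and using the coarea formula and H\"older's inequality,
we get
$$
(t_{k+1}-t_k)\left(\frac{m_k}{2}\right)^{1-\alpha}
\leq K\int_{D_k}F\,dx\leq K\,m_k^{1-1/p}\,a_k.
$$
Consequently,
\begin{equation}\label{gap}
t_{k+1}-t_k\leq2K\,m_k^\gamma\,a_k\qquad\text{for all }k\geq0.
\end{equation}
In particular $I>0$, since $v\not\equiv0$. It remains to sum \eqref{gap},
according to the sign of $\gamma$.

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:Sobolev}} $(a)$ and $(c)$]
$(a)$ If $n<p(1+r)$, then $\gamma=\frac{p(1+r)-n}{np}>0$. Since
$a_k\leq I$,
$$
\|v\|_{L^\infty(\Omega)}\leq\sum_{k\geq0}(t_{k+1}-t_k)
\leq\frac{2K}{1-2^{-\gamma}}\,|\Omega|^\gamma I.
$$
If $p=1$ and $n=1+r$, then $\gamma=0$ and the same sum is at most
$2K\sum_ka_k\leq2KI$.

$(c)$ Here $\gamma=0$, and \eqref{gap} and H\"older's inequality give
$$
t_{k+1}\leq2K(a_0+\dots+a_k)\leq2K(k+1)^{1/p'}I.
$$
Thus $\big(|v|/(4KI)\big)^{p'}\leq2^{-p'}(k+1)\leq(k+1)/2$ in $D_k$. The
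set $\{v=0\}$ contributes at most $|\Omega|$ to the integral in $(c)$.
Since $\sqrt e<2$, we conclude that
$$
\int_\Omega\exp\left\{\left(\frac{|v|}{4KI}\right)^{p'}\right\}dx
\leq|\Omega|+|\Omega|\sum_{k\geq0}2^{-k}e^{(k+1)/2}\leq11\,|\Omega|.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:Sobolev}} $(b)$]
Let $q:=p_r^\star$, so that $q>p$ and $\gamma=-1/q$. In terms of
$b_k:=m_k^{1/q}t_k$, inequality \eqref{gap} becomes
\begin{equation}\label{recursion}
2^{1/q}\,b_{k+1}\leq b_k+2Ka_k.
\end{equation}
The sequence $b=(b_k)$ belongs to $\ell^q$, because $(t_k)$ is bounded.
Since $b_0=0$, the shifted sequence $(b_{k+1})$ has the same norm as $b$.
Taking $\ell^q$ norms in \eqref{recursion}, we obtain
$$
(2^{1/q}-1)\|b\|_{\ell^q}\leq2K\|a\|_{\ell^q}
\leq2K\|a\|_{\ell^p}\leq2KI.
$$
Finally,
$$
\int_\Omega|v|^q\,dx\leq\sum_{k\geq0}m_k\,t_{k+1}^q=2\|b\|_{\ell^q}^q,
$$
and $(b)$ follows.
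\end{proof}

\begin{remark}[{\it The constants}\rm]\label{Rmk:constants}
The proof gives $C_1=2K/(1-2^{-\gamma})$ if $\gamma>0$, and $C_1=2K$ if
$p=1$ and $n=1+r$. It also gives
$$
C_2=\frac{2^{1+1/p_r^\star}K}{2^{1/p_r^\star}-1},\qquad
C_3=4K,\qquad C_4=11.
$$
These values are not optimal, and we have not tried to match those
computed in \cite{CS} in terms of the two isoperimetric constants.
\end{remark}

\begin{remark}[{\it A Lorentz space bound}\rm]
Part $(b)$ can be strengthened at no cost. Taking $\ell^p$ norms in
\eqref{recursion} gives $(2^{1/q}-1)\|b\|_{\ell^p}\leq2KI$. The
decreasing rearrangement $v^*$ of $|v|$ satisfies $v^*(m_k)=t_k$, and
hence
$$
\int_0^{|\Omega|}\big(\tau^{1/q}v^*(\tau)\big)^p\,\frac{d\tau}{\tau}
\leq\log2\,\sum_{k\geq0}m_k^{p/q}\,t_{k+1}^p
=2^{p/q}\log2\;\|b\|_{\ell^p}^p.
$$
Thus $I(v)$ controls $v$ in the Lorentz space
$L^{p_r^\star,p}(\Omega)$, as is classical for $r=0$.
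\end{remark}

\end{document}
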